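\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CO}{\mathcal O}
\newcommand{\CG}{\mathcal G}
\newcommand{\sS}{\mathscr S}
\newcommand{\BA}{\mathbb A}
\newcommand{\BF}{\mathbb F}
\newcommand{\BP}{\mathbb P}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fz}{\mathfrak z}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GSp}{\mathrm{GSp}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
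\DeclareMathOperator{\Nm}{Nm}

\title[Regular models and resolution in characteristic $p$]
{Regular integral models of Shimura varieties and resolution of singularities in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We place the existence of regular integral models of Shimura varieties between two forms of resolution of singularities in characteristic $p$. First, functorial principalization of ideals over $\BF_p$ implies the equivariant modification conjecture of Pappas for every local model triple. It also gives Hecke-equivariant regular models with normal crossings at arbitrarily deep level. Second, and unconditionally, such models satisfy Murphy's law. For every projective variety $Z$ over $\overline\BF_p$ there is a unitary Shimura variety, of level between $\Gamma(p)$ and $\Gamma_1(p)$, such that every regular normal crossings modification of its integral model yields a resolution of $Z$. A similar statement holds for equivariant models of Siegel modular varieties.
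\end{abstract}

\maketitle

\section{Introduction}

The arithmetic of a Shimura variety at a prime $p$ is studied through its integral models. Intersection theory and the computation of nearby cycles work best on a regular model whose special fiber has normal crossings, and the natural models rarely have this form. At parahoric level their singularities are those of the canonical local model $\mathrm M^{\mathrm{loc}}_{\CG,\mu}$ of \cite{AGLR}. This is a flat projective model of a flag variety, with an action of a smooth (quasi-)parahoric group scheme $\CG$.

Let $\CO$ be the ring of integers of a finite extension of $\BQ_p$, with uniformizer $\pi$, and put $k=\overline\BF_p$. We call an $\CO$-scheme \emph{snc} if it is regular and flat, and its special fiber is a possibly non-reduced divisor with simple normal crossings. A \emph{stratum} is a connected component of an intersection of reduced irreducible components of the special fiber. The following conjecture is due to Pappas \cite[\S2.12]{Pappas}; see \cite[Conjecture 1.1]{YZZ}.

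\begin{conj}\label{conj}
For every local model triple $(G,\CG,\{\mu\})$ with reflex field $E$, some snc $\CO_E$-scheme admits a proper $\CG_{\CO_E}$-equivariant morphism to $\mathrm M^{\mathrm{loc}}_{\CG,\mu}$ that is an isomorphism on generic fibers.
\end{conj}

Yang, Zachos and Zhao \cite{YZZ} prove this for $p>2$ at maximal parahoric level, for symplectic and split even orthogonal groups. They regard it as part of the problem of resolution in mixed characteristic. We show that the conjecture, and its analogue at deeper level, reduce to a statement about varieties over $\BF_p$. We also show that resolution in characteristic $p$ cannot be avoided at deeper level.

A \emph{triple} $(Y,D,I)$ consists of a regular noetherian scheme $Y$, an ordered list $D=(D_1,\dots,D_a)$ of regular divisors whose sum is reduced with simple normal crossings, and an ideal $I$ that is non-zero on every component of $Y$. A closed subscheme $C\subset V(I)$ is \emph{admissible} if it is regular and has simple normal crossings with $D$. The \emph{transform} $(Y',D',I')$ is then defined as follows: $Y'$ is the blow-up of $Y$ along $C$, with exceptional divisor $\mathcal E$; the list $D'$ consists of the strict transforms of the $D_j$ followed by $\mathcal E$; and $I'=I\cdot\CO_{Y'}(\mathcal E)$. A \emph{principalization} is a finite sequence of such transforms that ends with the unit ideal. Empty centers and empty divisors are ignored. Consider the hypothesis
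\begin{equation*}\tag{P}\label{P}
\parbox{0.85\textwidth}{One can assign a principalization to every triple with $Y$ smooth, equidimensional and of finite type over $\BF_p$, compatibly with pull-back along smooth morphisms.}
\end{equation*}
In characteristic zero the corresponding statement is a standard form of Hironaka's theorem \cite[Theorem 3.69]{Kollar}.

\begin{thm}\label{thm:A}
Assume \eqref{P}. Let $X$ be a flat $\CO$-scheme of finite type with smooth equidimensional generic fiber. Then there are an snc $\CO$-scheme $X^\reg$ and a proper morphism $X^\reg\to X$, which is an isomorphism on generic fibers, such that
\[
 s^*X^\reg\simeq t^*X^\reg\quad\text{over }U
\]
for any two smooth $\CO$-morphisms $s,t\colon U\to X$. In particular, Conjecture~\ref{conj} holds for every local model triple.
\end{thm}

The second theorem is unconditional. Let $\sS$ be the smooth model, over $\CO_F$, of a Harris--Taylor Shimura variety of dimension $n-1$ with level $\GL_n(\CO_F)$ at the distinguished place \cite[\S III.4]{HT}. For $\Gamma\subset\GL_n(\BF_p)$, let $\mathrm{Sh}_\Gamma$ be the Shimura variety over $F$ whose level at that place is the preimage of $\Gamma$. A \emph{resolution} of a variety is a proper birational morphism to it from a smooth variety.

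\begin{thm}\label{thm:B}
Let $Z$ be a projective variety over $k$.
\begin{enumerate}
\item For every large $n$ there is an elementary abelian $p$-group $\Gamma\subset\GL_n(\BF_p)$ with the following property. Let $E/F$ be finite, and let $Y$ be an snc model of $\mathrm{Sh}_\Gamma\otimes_FE$ that is proper over $\sS$. After base change to the completion of $\sS$ at a supersingular point and blow-ups of strata, $Y$ acquires a stratum that is a resolution of $Z$. If $Z$ is not ruled, then $Z$ is birational to a geometric stratum of $Y$ itself.
\item There are $g$ and a subgroup $K_p\subset\GSp_{2g}(\BZ_p)$ containing $\Gamma(p)$ with the following property. Suppose that, over some finite extension of $\BQ_p$, the Siegel tower of level $K_p$ has snc models that are proper over the hyperspecial models, compatibly with the prime-to-$p$ Hecke action. Then these models yield a resolution of $Z$.
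\end{enumerate}
\end{thm}

\begin{remark}
(1) We do not prove \eqref{P}, so our proof of Conjecture~\ref{conj} is conditional. Resolution is known in dimension three \cite{CP}, and up to alterations in general \cite{dJ}. A note in \cite{JS} reports that an anonymous Lean project contains a proof of resolution in every positive characteristic. We have not examined that proof and do not know whether it gives the functorial form \eqref{P}. Nothing below uses it.

(2) The known cases of Conjecture~\ref{conj} come from explicit blow-ups for particular groups and levels; see \cite{Faltings,Genestier,YZZ} and \cite[Table 1]{YZZss}. Theorem~\ref{thm:A} allows every group, prime and level, including wildly ramified Weil restrictions, and it does not enlarge the reflex field. Unlike \cite{YZZ}, it gives no bound on multiplicities.

(3) Pappas and Rapoport \cite[\S1.1]{PR} hope for a systematic theory of integral models at levels that contain the pro-unipotent radical of a parahoric subgroup. For $\Gamma=1$, Yoshida \cite{Yoshida} obtains an snc model by blowing up the strata of an arrangement; see also \cite{Takaya}. Theorem~\ref{thm:B} shows that any construction of snc models at all these levels must produce resolutions of arbitrary varieties. This is an instance of Murphy's law in the sense of \cite{Vakil}. The theorem says nothing about parahoric levels.
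\end{remark}

The proof of Theorem~\ref{thm:A} has two steps. A sequence of admissible blow-ups can be described using only the scheme $V(I)$ and its intersections with $D$. If $\pi\in I$, these are schemes over $\BF_p$, so \eqref{P} applies to them. By iteration we can principalize every ideal containing a power of $\pi$. We then take the ideal $I$ of $X$ in an affine space and principalize $I+(\pi^N)$ for large $N$. By functoriality, small translations normal to $X$ lift to the result, and this forces the strict transform of $X$ to be snc. The idea of transferring a functorial algorithm through infinitesimal neighborhoods is used by Temkin \cite{Temkin} in characteristic zero.

For Theorem~\ref{thm:B}, we write a hypersurface model of $Z$ as a component of $\det Q=0$, where $Q$ is a matrix of linear forms. The rows of $Q$ define $\Gamma$. The Drinfeld coordinates are units on the generic fiber, which forces every snc model to have a stratum $S$ birational to a projective space, after blow-ups of strata. Along $S$, the discriminant of the $\Gamma$-cover is a power of $\det Q$. Hence $\det Q$ can vanish only on the boundary of $S$.

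Theorem~\ref{thm:A} applies directly to Shimura varieties. Let $(\sS_{K^p})$ be a tower of flat integral models with finite \'etale transition maps and a prime-to-$p$ Hecke action. An example is the normalization of a canonical parahoric model in any deeper level at $p$. Take $X=\sS_{K^p_0}$ for a neat $K_0^p$, pull $X^\reg$ back to the smaller levels, and let $s,t$ be the two maps of a Hecke correspondence. This gives the following.

\begin{cor}
Assume \eqref{P}. Then $(\sS_{K^p})$ has a Hecke-equivariant snc modification, over the same ring of integers and with the same generic fiber. Conversely, this conclusion for the Siegel towers of all levels containing $\Gamma(p)$ implies resolution for all projective varieties over $k$.
\end{cor}

\begin{example}
Let $p$ be odd and $\lambda\in\BF_p\setminus\{0,1\}$. The matrix
\[
Q=\begin{pmatrix}z_1&z_2&0\\0&z_1-z_0&z_2\\-z_0&0&z_1-\lambda z_0\end{pmatrix}
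\]
has determinant $z_1(z_1-z_0)(z_1-\lambda z_0)-z_0z_2^2$. It defines a subgroup $\Gamma\simeq(\BZ/p)^3$ of $\GL_6(\BF_p)$, as in \S\ref{sec:LT}. Every snc model of the fivefold $\mathrm{Sh}_\Gamma$ that is proper over $\sS$ has the Legendre elliptic curve with parameter $\lambda$ as a geometric stratum.
\end{example}

\section{Local statements and their consequences}

\subsection{Embedded models}

\begin{lem}\label{lem:etale}
Let $\Lambda$ be $\BF_p$ or $\CO$. Let $T\hookrightarrow W$ and $T\hookrightarrow W'$ be closed immersions into smooth $\Lambda$-schemes of the same relative dimension $n$, and let $y\in T$ be a closed point of characteristic $p$. If $\Lambda=\BF_p$, suppose also given simple normal crossings divisors $(D_j)$ on $W$ and $(D'_j)$ on $W'$ with $T\cap D_j=T\cap D'_j$ as schemes.

After shrinking $T$ around $y$, there is a scheme $W''\supset T$, \'etale over $W$ and $W'$ compatibly with the immersions, in which both preimages of $T$ equal $T$ and the pull-backs of $D_j$ and $D_j'$ agree.
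\end{lem}

\begin{proof}
Two generators of a principal ideal in a local ring differ by a unit. So the divisors through $y$ have equations $x_j$ and $x'_j$ that agree on $T$. Choose functions on $T$ whose differentials form a basis of $(\Omega_{T/\Lambda}\otimes\kappa(y))/\langle dx_j\rangle$, and lift them to $W$ and $W'$. By the conormal sequence, we can complete both families to \'etale coordinates using functions that vanish on $T$.

On affine neighborhoods of $y$ we now have \'etale maps $W\to\BA^n_\Lambda\leftarrow W'$ that agree on $T$. In the fiber product, the diagonal copy of $T$ is open and closed in each of the two preimages of $T$. Removing the rest of these preimages gives $W''$.
\end{proof}

A \emph{pair} $(Y,D)$ is an snc $\CO$-scheme $Y$ of finite type with equidimensional generic fiber, together with an ordered simple normal crossings divisor $D$ whose support is the special fiber.

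\begin{thm}\label{thm:locA}
Assume \eqref{P}.
\begin{enumerate}
\item Fix $N\geq0$. To each pair $(Y,D)$ and each ideal $I$ containing $\pi^N$ one can assign a pair $P_N(Y,D,I)$ on which $I$ becomes invertible. It is obtained from $Y$ by blow-ups centered in the special fiber, and its formation commutes with smooth $\CO$-morphisms.
\item Let $Y$ be smooth over $\CO$, and let $D$ be its special fiber. Let $X\subset Y$ be a flat closed subscheme with ideal $I$, whose generic fiber is smooth of pure codimension $c$. Define $J\supset I$ by $J/I=\mathrm{Fitt}_c(I/I^2)$. Put
\[
 (Y_0,D_0)=P_M\bigl(Y,D,J+(\pi^M)\bigr),\qquad
 (Y_N,D_N)=P_N\bigl(Y_0,D_0,I\CO_{Y_0}+(\pi^N)\bigr),
\]
and let $X_{M,N}$ be the closure of $X[1/\pi]$ in $Y_N$. If $Y=\BA^n_\CO$ and $\pi^M\in J$, then $X_{M,N}$ is snc for all large $N$.
\end{enumerate}
\end{thm}

The proof is given in \S\ref{sec:blowups}. We first deduce Theorem~\ref{thm:A}.

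\begin{proof}[Proof of Theorem~\ref{thm:A}]
Cover $X$ by finitely many affine opens, each embedded in an affine space with the same codimension $c$. The generic fiber is smooth, so each ideal $J$ contains a power of $\pi$. Choose $M$, and then $N$, so that Theorem~\ref{thm:locA}(2) applies to all these opens.

Let $U$ be smooth over $X$. Locally, $U\to X$ extends to a smooth morphism of ambient schemes under which $U$ is the preimage of $X$ \cite[18.1.1]{EGA}. So $U$ embeds locally with codimension $c$ in a smooth $\CO$-scheme. By Lemma~\ref{lem:etale} and Theorem~\ref{thm:locA}(1), the scheme $U_{M,N}$ does not depend on the choice of such an embedding. The isomorphisms are unique, because $U_{M,N}$ is $\CO$-flat and separated over $U$, with the same generic fiber as $U$. The local pieces therefore glue.

Put $X^\reg=X_{M,N}$. It is snc and proper over $X$. For any smooth $s\colon U\to X$, the embeddings adapted to $s$ show that $s^*X^\reg\simeq U_{M,N}$, and the right side does not depend on $s$.

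If $X$ is a local model, let $s$ and $t$ be the projection and the action $\CG_{\CO_E}\times X\to X$. We obtain a lift $\CG_{\CO_E}\times X^\reg\to X^\reg$ of the action map. It is an action because it is one on the generic fiber.
\end{proof}

\subsection{Quotients of Lubin--Tate space}\label{sec:LT}

Let $F/\BQ_p$ be finite, with uniformizer $\pi$ and residue field $\BF_q$, and let $\breve F$ be its completed maximal unramified extension. Let $R_0$ be the deformation ring of the one-dimensional formal $\CO_F$-module of height $n$ over $k$. Let $R$ be the $R_0$-algebra that classifies Drinfeld structures of level $\pi$. We use the following facts; see \cite[\S4]{Drinfeld} and \cite{Yoshida}.
\begin{itemize}
\item The ring $R$ is a complete regular local ring with maximal ideal $\fm$ and residue field $k$, and it is finite over $R_0$. The extension $R[1/\pi]/R_0[1/\pi]$ is \'etale and Galois with group $\GL_n(\BF_q)$.
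\item The universal level structure $\varphi\colon\BF_q^n\to\fm$ is a homomorphism for the formal module law, and $g\varphi(a)=\varphi(ga)$. It sends a basis to a regular system of parameters.
\item The product $\prod_{a\ne0}\varphi(a)$ equals $\pi$ up to a unit.
\end{itemize}

Let $Q=(Q_{ij})$ be an $r\times r$ matrix of linear forms in $m+1$ variables over $\BF_p$, with $r\ge1$ and $\det Q\neq0$. Put $n=m+1+r$, and let $e_0,\dots,e_m,f_1,\dots,f_r$ be the standard basis of $\BF_q^n$. For $1\le i\le r$, let $\gamma_i$ fix $e_0,\dots,e_m$ and send $f_j$ to $f_j+Q_{ij}(e_0,\dots,e_m)$. The $\gamma_i$ generate a group $\Gamma\simeq(\BZ/p)^r$. Put $K=\mathrm{Frac}\,R$.

\begin{thm}\label{thm:locB}
Let $Y$ be an integral snc scheme, proper over $R_0$, whose function field $L$ is a compositum of $K^\Gamma$ with a finite extension of $\breve F$. After blow-ups of strata, $Y$ has a stratum $S$ over the closed point of $\Spec R_0$ and a birational morphism $\psi\colon S\to\BP^m_k$ such that every irreducible component of $\psi^{-1}\{\det Q=0\}$ is a stratum.
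\end{thm}

The proof is given in \S\ref{sec:disc}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We may assume $\dim Z\ge1$. A general projection maps $Z$ finitely and birationally onto a hypersurface $H\subset\BP_k^m$. Choose a non-zero form $h$ over $\BF_p$ that vanishes on $H$. Every polynomial is the determinant of a matrix with affine linear entries \cite{Valiant}. Hence for all large $r$ there is a matrix $Q$ as above with $\det Q=z_0^{r-\deg h}h$. Let $\Gamma$ be the associated group.

In the situation of Theorem~\ref{thm:locB}, the morphism $\psi$ is an isomorphism over the generic point of $H$. The strict transform of $H$ is a stratum, so it is smooth and proper over $k$. Its map to $H$ factors through the normalization, and therefore it is a resolution of $Z$. It remains to produce this situation.

(1) By \cite[\S III.4]{HT}, $\sS$ has a supersingular point. Its completed strict local ring is $R_0$, and $\mathrm{Sh}_\Gamma$ pulls back to $\Spec R^\Gamma[1/\pi]$. The morphism $\Spec R_0\to\sS$ is regular, so $Y\times_\sS\Spec R_0$ is snc. Theorem~\ref{thm:locB} applies to each of its connected components.

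When a stratum is blown up, each new stratum maps onto an old stratum $S'$ and is birational to $S'\times\BP^j$ for some $j$. If $Z$ is not ruled, then $j=0$ at every step. By flatness, a stratum of $Y\times_\sS\Spec R_0$ lying over the closed point is a geometric stratum of $Y$. This proves the last assertion of (1).

(2) We realize $\Spec R_0$ as the fixed locus of an automorphism of order prime to $p$. Let $q=p^5$, and let $\zeta$ be a root of unity of order $q-1$. The decomposition group of $p$ in $\BQ(\zeta)$ has order $5$, so the places over $p$ come in conjugate pairs. There are at least three pairs, since $[\BQ(\zeta):\BQ]\geq30$. Let $\Sigma$ consist of one place from each pair. Fix a place $w\mid p$ outside $\Sigma$, and put $F=\BQ(\zeta)_w$.

Choose a CM field $\mathbf L$ of degree $n$ over $\BQ(\zeta)$ with a single place above $w$. Take the $p$-adic embeddings of $\mathbf L$ that induce a place in $\Sigma$, and replace one of those inducing $\bar w$ by its conjugate. This is a CM type. An abelian variety of this type with multiplication by $\CO_{\mathbf L}$ has a compatible polarization of degree prime to $p$, by weak approximation, because $\mathbf L$ is split at $p$ over its maximal real subfield. Let $(A,\lambda)$ be its reduction over $k$, and put $g=\dim A$.

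The group $A[w^\infty]$ is a one-dimensional formal $\CO_F$-module of height $n$, and $A[u^\infty]$ is \'etale for the other places $u\mid p$ outside $\Sigma$. Let $\widetilde R$ be the deformation ring of $(A,\lambda)$. The fixed locus of $\zeta\in\mathrm{Aut}(A,\lambda)$ in $\Spec\widetilde R$ is the locus to which $\zeta$ lifts. By the Serre--Tate theorem it is $\Spec R_0$.

Identify $\BF_p^{2g}$ with the $p$-torsion at a geometric generic point of $\Spec R_0$. The monodromy factors through an injection $\rho\colon\GL_n(\BF_q)\to\GSp_{2g}(\BF_p)$. Here we use $\mu_p\subset R$, which holds because $\pi$ is a $(q-1)$-st power in $R$ (see the proof of Lemma~\ref{lem:base}). The image of $\rho$ commutes with $\zeta$. Let $K_p$ be the preimage of $\Gamma'=\rho(\Gamma)\times\langle\zeta\rangle$. On an \'etale factor $A[u]$ the monodromy is trivial and $\langle\zeta\rangle$ acts faithfully, so $\rho^{-1}(\Gamma')=\Gamma$.

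Consider the cover of $\Spec\widetilde R[1/p]$ of level $K_p$, restricted to $\Spec R_0[1/p]$. The connected component through the chosen level structure is $\Spec R^\Gamma[1/p]$. Since $\zeta\in\Gamma'$, the automorphism $\zeta$ fixes that level structure, and hence it is the identity on this component. Thus $\Spec R^\Gamma[1/p]$ is a connected component of the fixed locus of $\zeta$ on the cover.

The automorphism $\zeta$ gives an element of finite order in $\GSp_{2g}(\BA_f^p)$. Choose a small level $K^p$ that it normalizes, and let $\widetilde Y$ be the pull-back to $\widetilde R$ of the given model at that level. Then $\widetilde Y$ is snc and $\langle\zeta\rangle$ acts on it. Let $Y$ be a connected component of the fixed scheme whose generic fiber meets the preimage of $\Spec R^\Gamma[1/p]$.

The order of $\zeta$ is prime to $p$. So at each closed point of $Y$ there is a regular system of parameters of $\widetilde Y$ that is permuted by $\zeta$ up to roots of unity and contains equations of the components of the special fiber. The fixed scheme is cut out by the elements $\zeta v-v$, for $v$ among these parameters. It is therefore regular, and each orbit of parameters restricts to zero or, up to units, to a single parameter. On $Y$ no equation of a component restricts to zero, since $Y$ is integral with non-empty generic fiber. Hence $Y$ is snc, and Theorem~\ref{thm:locB} applies.
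\end{proof}

\section{Blow-ups in the special fiber and the proof of Theorem \ref{thm:locA}}\label{sec:blowups}

\subsection{Passing to characteristic $p$}

The \emph{trace} of a triple $(Y,D,I)$ is the scheme $T=V(I)$, together with the ordered list of its closed subschemes $T\cap D_j$.

\begin{lem}\label{lem:trace}
Whether $C\subset T$ is admissible depends only on the trace. If it is, then the trace of the transform is canonically determined by the trace and $C$, compatibly with smooth pull-back.
\end{lem}

\begin{proof}
A regular subscheme $C$ has simple normal crossings with $D$ if and only if, near each point of $C$, the $D_j$ that do not contain $C$ cut out a simple normal crossings divisor on $C$. This is a condition on the trace.

The ideal $I_C$ is locally generated by a regular sequence, so $Y'=\Proj\Sym I_C$. The subscheme $T'=V(I')$ is the zero locus of the composite $I\to I_C\to\CO_{Y'}(1)$. Therefore
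\[
 T'=\Proj\Sym_{\CO_T}(I_C/I).
\]
The intersection $T'\cap\mathcal E$ is the preimage of $C$. Near a component of $C$ contained in $D_j$, the same argument gives $T'\cap D'_j=\Proj\Sym\bigl(I_C/(I+I_{D_j})\bigr)$. Elsewhere, $T'\cap D_j'$ is the preimage of $T\cap D_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:locA}(1)]
Suppose first that $\pi\in I$. Then $T$ is of finite type over $\BF_p$. Put $n=1+\dim Y[1/\pi]$. A \emph{chart} is a triple on a smooth $n$-dimensional $\BF_p$-scheme, together with an identification of its trace with an open part of the trace of $(Y,D,I)$.

Charts exist around every closed point $y\in T$. Indeed, take a regular system of parameters of $\CO_{Y,y}$ that contains equations of the $D_j$ through $y$. It defines a map $T\to\BA^n_{\BF_p}$ that is unramified at $y$. Near $y$, this map is a closed immersion into an \'etale $\BA^n$-scheme \cite[18.4.7]{EGA}. Equip that scheme with the ideal of $T$ and the corresponding coordinate divisors.

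Let $W$ be the disjoint union of finitely many charts that cover $T$, and apply \eqref{P} to $W$. By Lemma~\ref{lem:etale}, the overlaps are covered by finitely many common \'etale neighborhoods. Let $W''$ be the disjoint union of these and $W$. There are two surjective \'etale maps $W''\to W$, along which the triple has the same pull-back. By \eqref{P}, the two pulled-back sequences agree term by term; compare \cite[Proposition 3.37]{Kollar}.

By induction and Lemma~\ref{lem:trace}, the centers glue to admissible centers for $(Y,D,I)$ and its successive transforms. The last trace is empty, so we have a principalization. Passing to the union of two families of charts shows that it does not depend on the family. A smooth $T$-scheme lifts locally to a smooth $W$-scheme \cite[18.1.1]{EGA}, so the construction commutes with smooth morphisms. The centers are admissible and lie in the special fiber, so the result is again a pair.

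Now let $\pi^N\in I$ with $N\geq1$. Apply the first case to $I+(\pi)$. This ideal pulls back to an invertible ideal $\mathcal M$, and $I$ pulls back to $\mathcal MI_1$ for an ideal $I_1$. We have
\[
 I_1+\pi\mathcal M^{-1}=(1),\qquad \pi^{N-1}\cdot\pi\mathcal M^{-1}\subset I_1 .
\]
Hence $\pi^{N-1}\in I_1$. We define $P_N$ by applying $P_{N-1}$ to $I_1$, where $P_0$ is the identity.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:locA}(2)}

Fix polynomial generators of $I$ in the coordinates $y$ of $\BA^n_\CO$. Let $X_0$ be the closure of $X[1/\pi]$ in $Y_0$. Let $\mathcal N$ be the pull-back of $I/I^2$ to $X_0$, modulo $\pi$-torsion. The Fitting ideal $J\CO_{X_0}$ is invertible, so it is locally generated by one minor of a presentation matrix. By Cramer's rule, $\mathcal N$ is locally generated by $c$ of the chosen generators. It is then free on them, since $\mathcal N[1/\pi]$ is locally free of rank $c$.

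The map $Y_0\to Y$ is a composite of blow-ups centered in the special fiber. It is therefore the blow-up of a single ideal $\mathfrak b$ that contains a power of $\pi$. Cover $X_0$ by finitely many affine opens $W=\Spec A\subset Y_0$ with two properties. The ideal $\mathfrak bA$ is generated by one element $b_0\in\mathfrak b$, and a column $f=(f_1,\dots,f_c)$ of chosen generators is a basis of $\mathcal N$ on $W\cap X_0$. It suffices to work over one such $W$. Put $\fa=IA$.

For each chosen generator $g$ there is a row $a_g\in A^c$ with
\begin{equation}\label{eq:gen}
 g-a_gf\in\fa^2[1/\pi].
\end{equation}
For $g=f_i$ we take the $i$-th unit vector. The Jacobian matrix $\partial f/\partial y$ has rank $c$ along $V(\fa)[1/\pi]$. So there is an $n\times c$ matrix $B$ over $A[1/\pi]$ with $(\partial f/\partial y)B\equiv1$ modulo $\fa[1/\pi]$. Differentiating \eqref{eq:gen} gives
\begin{equation}\label{eq:jac}
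 (\partial g/\partial y)B\equiv a_g\pmod{\fa[1/\pi]}.
\end{equation}
None of these choices depends on $N$.

\smallskip\noindent\emph{Normal translations.}
Let $\tau$ be the column of coordinates on $\BA^c$, and let $s\colon W\times\BA^c\to Y_0$ be the projection. For large $N$, the formula $y\mapsto y+\pi^NB\tau$ defines a morphism $t\colon W\times\BA^c\to\BA^n_\CO$. By \eqref{eq:jac} and Taylor expansion, for large $N$ we have
\begin{equation}\label{eq:taylor}
 t^*g\in g+\pi^Na_g\tau+\pi\bigl(\fa+(\pi^N)\bigr)A[\tau].
\end{equation}
The element $b_0$ divides a power of $\pi$ in $A$. So for large $N$ we also have $t^*b/b_0\equiv b/b_0$ modulo $\pi$ for all $b\in\mathfrak b$. On a neighborhood $U$ of the special fiber of $W\times\BA^c$, the map $t$ therefore lifts to $t\colon U\to Y_0$, and $t\equiv s$ modulo $\pi$.

By the fibral criterion, $t$ is smooth after shrinking $U$ around its special fiber. We have $t^*D_0=s^*D_0$, because $D_0$ lies in the special fiber. By \eqref{eq:taylor} and Nakayama's lemma, after shrinking $U$ again, $s$ and $t$ give the same pull-back of $I\CO_{Y_0}+(\pi^N)$. Part (1) now gives an isomorphism $s^*Y_N\simeq t^*Y_N$ over $U$. Write $U_N$ for this scheme. It is open in $Y_N\times\BA^c$, and it has two smooth maps
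\[
 s,t\colon U_N\longrightarrow Y_N,\qquad s^*D_N=t^*D_N .
\]
These maps agree on the locus $\tau=0$, since they agree on its generic fiber.

\smallskip\noindent\emph{The strict transform.}
Let $Y_N^\circ\subset Y_N$ be the open set on which $\pi^N$ generates the invertible ideal $I\CO_{Y_N}+(\pi^N)$. It contains $X_{M,N}$, because $X_{M,N}$ is flat and $I$ vanishes on it. Let $X'\subset Y_N^\circ$ be defined by the ideal $I_N=\pi^{-N}I\CO_{Y_N^\circ}$. Its generic fiber is $X[1/\pi]$.

Let $x$ be a point of the special fiber of $X'$ lying over $W$, and put $\tilde f=f/\pi^N$. For large $N$, \eqref{eq:gen} gives $g/\pi^N-a_g\tilde f\in I_N^2$. So the entries of $\tilde f$ generate $I_N$ at $x$, by Nakayama's lemma. By \eqref{eq:taylor}, the scheme $t^{-1}(X')$ is defined near $(x,0)$ by the $c$ entries of
\[
 t^*\tilde f\equiv\tilde f+\tau\pmod\pi .
\]
Thus $s\colon t^{-1}(X')\to Y_N$ is \'etale at $(x,0)$. It follows that $t^{-1}(X')$ is regular and flat there, and that $t^*D_N=s^*D_N$ cuts out a simple normal crossings divisor on it. These properties descend along the smooth map $t^{-1}(X')\to X'$, which sends $(x,0)$ to $x$. Hence $X'$ is snc. In particular it is flat, so $X'=X_{M,N}$. \qed

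\section{Discriminants and the proof of Theorem \ref{thm:locB}}\label{sec:disc}

\subsection{A monomial valuation}

We use the notation of \S\ref{sec:LT}. Put $z_i=\varphi(e_i)$, $x_j=\varphi(f_j)$ and $\fz=(z_0,\dots,z_m)R$. The $z_i$ are $\Gamma$-invariant, and the formal group law gives
\begin{equation}\label{eq:action}
 \gamma_ix_j\equiv x_j+Q_{ij}(z)\pmod{\fm\fz}.
\end{equation}
Choose real numbers $\frac12>\xi_1>\dots>\xi_r>0$ such that $1,\xi_1,\dots,\xi_r$ are linearly independent over $\BQ$. Every element of $R$ is a power series in $z$ and $x$ with Teichm\"uller coefficients. Let $\nu$ be the monomial valuation with $\nu(z_i)=1$ and $\nu(x_j)=\xi_j$. Its value group is $\Lambda=\BZ\oplus\bigoplus_j\BZ\xi_j$, and its residue field is $k(z_i/z_0)=k(\BP^m)$. By \eqref{eq:action}, we have $\nu(\gamma b-b)>\nu(b)$ for all $\gamma\in\Gamma$ and $b\in K^\times$.

\begin{lem}\label{lem:values}
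The value group of $K^\Gamma$ is $\Lambda_\Gamma=\BZ\oplus\bigoplus_jp\BZ\xi_j$, and its residue field is $k(\BP^m)$.
\end{lem}

\begin{proof}
Let $V$ be the matrix $(\gamma_ix_j-x_j)_{i,j}$. The reduction of $V/z_0$ is the invertible matrix $Q/z_0$, so the entries of $V^{-1}$ have value at least $-1$. Put
\[
 \partial_j=x_j\sum_i(V^{-1})_{ji}(\gamma_i-1).
\]
We have $\nu(V_{ij}/x_j)>\frac12$. So for a monomial $b=z^\beta x^\alpha$, the element
\[
 \gamma_ib/b-1-\sum_j\alpha_jV_{ij}/x_j
\]
has value greater than $1$. It follows that $\nu(\partial_jb-\alpha_jb)>\nu(b)$. By linearity and continuity, the same holds for every non-zero $b\in R$, where $\alpha_j$ is the coefficient of $\xi_j$ in $\nu(b)$.

If $b$ is invariant, then $\partial_jb=0$, so $p$ divides $\alpha_j$. Hence the value group of $K^\Gamma$ lies in $\Lambda_\Gamma$. Since $[\Lambda:\Lambda_\Gamma]=p^r=[K:K^\Gamma]$, the fundamental inequality gives both assertions.
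\end{proof}

Extend $\nu$ to a compositum $\widetilde L$ of $L$ and $K$ over $K^\Gamma$. From now on, $\alpha$ and $\beta$ range over $\{0,\dots,p-1\}^r$.

\begin{lem}\label{lem:base}
The extension $\widetilde L/L$ is Galois with group $\Gamma$, and both fields have residue field $k(\BP^m)$. The values $\nu(x^\alpha)$ represent the cosets of $\nu(L^\times)$ in $\nu(\widetilde L^\times)$. For $b\in\widetilde L^\times$ and $\gamma\in\Gamma$ we have $\nu(\gamma b-b)>\nu(b)$.
\end{lem}

\begin{proof}
Proportional non-zero vectors $a$ give the same $\varphi(a)$ up to a unit, and units of $R$ are $(q-1)$-st powers. So $\pi=\varpi^{q-1}$, where $\varpi$ is a unit times the product of one $\varphi(a)$ for each line in $\BF_q^n$. The $p$-group $\Gamma$ fixes $\varpi$. Counting lines gives
\[
 \nu(\varpi)=(1+q+\dots+q^m)+\sum_jq^{m+j}\xi_j,
\]
which is a primitive element of $\Lambda$.

Write $L=K^\Gamma E$ with $E/\breve F(\varpi)$ of degree $d$. This extension is totally ramified, so $\nu(L^\times)$ contains $\nu(\varpi)/d$, which has order $d$ modulo $\Lambda$. Since $[L:K^\Gamma]\leq d$, we conclude that $\nu(L^\times)=\Lambda_\Gamma+\BZ\nu(\varpi)/d$, that the residue field is unchanged, and that $\nu(L^\times)\cap\Lambda=\Lambda_\Gamma$.

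The $p^r$ values $\nu(x^\alpha)$ are therefore distinct modulo $\nu(L^\times)$. So the $x^\alpha$ form a basis of $\widetilde L/L$, and $\nu(\sum a_\alpha x^\alpha)=\min\nu(a_\alpha x^\alpha)$ for $a_\alpha\in L$. All the assertions follow.
\end{proof}

In particular, the norm $\Nm$ of $\widetilde L/L$ satisfies
\begin{equation}\label{eq:norm}
 \nu\bigl(\Nm(b)/b^{p^r}-1\bigr)>0\qquad(b\in\widetilde L^\times).
\end{equation}

\begin{lem}\label{lem:disc}
Put $\Delta=\det(\gamma x^\alpha)_{\gamma,\alpha}$ and $e=(p-1)p^r/2$. Then there is $\varepsilon\in\BF_p^\times$ such that
\[
 \Delta\equiv\varepsilon\,(\det Q(z))^e\pmod{\fm\fz^{re}}.
\]
\end{lem}

\begin{proof}
The elements $\prod_i(\gamma_i-1)^{\beta_i}$ form a basis of $\BZ[\Gamma]$. Up to sign, we may use them in place of the $\gamma$. We have $\mathrm{gr}_\fz R=k[[x]][z]$. On this ring, $\gamma_i-1$ induces a $k[z]$-linear derivation $\delta_i$ of degree one, with $\delta_ix_j\equiv Q_{ij}(z)$ modulo $(x)$. Since $\sum_\beta|\beta|=re$, we have $\Delta\in\fz^{re}$. Its class modulo $\fm\fz^{re}$ is $\pm\det(\delta^\beta x^\alpha|_{x=0})$.

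The entry $\delta^\beta x^\alpha|_{x=0}$ vanishes if $|\beta|<|\alpha|$. If $|\beta|=|\alpha|$, it is $\alpha!$ times the coefficient of $u^\alpha$ in $\prod_i(\sum_jQ_{ij}u_j)^{\beta_i}$. Up to a non-zero constant, the determinant is thus that of the endomorphism induced by $Q$ on
\[
 k[z][u_1,\dots,u_r]/(u_1^p,\dots,u_r^p).
\]
This determinant is a multiplicative polynomial function of the matrix $Q$, homogeneous of degree $re$. Hence it equals $(\det Q)^e$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:locB}}

Since $Y$ is normal, the elements of $R^\Gamma$ are regular functions on it. The $z_i$ and the $\Nm(x_j)$ divide a power of $\pi$. So they are locally units times monomials in equations of the components of the special fiber. Monomial ideals can be made invertible by blowing up strata \cite{Goward}. We may therefore assume that the ideals
\[
 (z_0,\dots,z_m),\qquad\bigl(z_0^{p^r},\Nm(x_j)\bigr)\quad(1\le j\le r)
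\]
are invertible on $Y$. The first one defines a morphism $Y\to\BP^m$.

\smallskip\noindent\emph{The stratum $S$.}
Let $\eta$ be the center of $\nu$ on $Y$, which lies over the closed point of $\Spec R_0$, and let $S$ be its closure. The $z_i/z_0$ are units at $\eta$, and for $i\geq1$ their residues are algebraically independent. The dimension inequality gives $\dim\CO_{Y,\eta}\leq n-m=r+1$.

Let $s_1,\dots,s_l$ be equations of the components through $\eta$. The $r+1$ numbers $\nu(z_0)$ and $\nu(\Nm x_j)$ are linearly independent over $\BQ$, and they lie in the span of the $\nu(s_i)$. Hence $l=r+1=\dim\CO_{Y,\eta}$, and the $\nu(s_i)$ are linearly independent. It follows that $S$ is a stratum and that $\nu|_L$ is monomial in the $s_i$. Its value group is $\bigoplus_i\BZ\nu(s_i)$ and its residue field is $k(S)$. By Lemma~\ref{lem:base}, the induced morphism $\psi\colon S\to\BP^m_k$ is birational.

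Let $y\in S$ lie on no further component of the special fiber. We will show that $\det Q$ does not vanish at $\psi(y)$. Then the divisor $\psi^{-1}\{\det Q=0\}$ lies in the union of the strata of codimension one in $S$, and the theorem follows.

Put $A=\CO_{Y,y}$, with the $s_i$ chosen in $A$, and put $\bar A=A/(s)=\CO_{S,y}$. Let $B$ be the integral closure of $A$ in $\widetilde L$. Each $z_i/z_0$ is a unit times a Laurent monomial in $s$ of value zero, so it is a unit of $A$. Since $\mathrm{gr}_{(s)}A=\bar A[s]$, expansion in the $s_i$ gives the following.
\begin{equation}\label{eq:lead}
\parbox{0.85\textwidth}{If $a\in A[1/\pi]$ and $\nu(a)=\nu(s^\lambda)$, then the residue of $a/s^\lambda$ lies in $\bar A$. If $a\in A$, then $\lambda\geq0$.}
\end{equation}

\smallskip\noindent\emph{The quotients $\gamma x_j/x_j$ are units of $B$.}
Comparing values shows that $\Nm(x_j)$ divides $z_0^{p^r}$ in $A$. By \eqref{eq:action}, the conjugates of $x_j$ are congruent modulo $z_0B$. Let $v$ be any valuation of $\widetilde L$ that is non-negative on $A$. Suppose that one conjugate of $x_j$ has value greater than $v(z_0)$. Then all conjugates have value at least $v(z_0)$, so $v(\Nm x_j)>p^rv(z_0)$, a contradiction. Hence $z_0/\gamma x_j\in B$ for all $\gamma$, and so $\gamma'x_j/\gamma x_j\in B$ for all $\gamma,\gamma'$.

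\smallskip\noindent\emph{The module $\bigoplus_\alpha A[1/\pi]x^\alpha$ is $\nu$-adically dense in $B[1/\pi]$.}
Let $b\in B$ be non-zero. By Lemma~\ref{lem:base}, there is a monomial $\mu=s^\lambda x^\alpha$ with $\nu(\mu)=\nu(b)$. Its norm is a unit of $A[1/\pi]$, hence a unit of $A$ times a Laurent monomial in $s$. Applying \eqref{eq:lead} to $\Nm(b)\in A$ shows that $\Nm(\mu)\in A$ and that the residue of $\Nm(b/\mu)$ lies in $\bar A$.

By the previous step, $\mu^{p^r}/\Nm(\mu)$ is a unit of $B$, so $\mu\in B$. By \eqref{eq:norm} and the normality of $\bar A$, the residue of $b/\mu$ lies in $\bar A$. Lift it to $a\in A$. Then
\[
 b-a\mu\in B,\qquad \nu(b-a\mu)>\nu(b).
\]
The values of non-zero elements of $B$ lie in $p^{-r}\sum_i\BZ_{\geq0}\nu(s_i)$, which has only finitely many elements below any bound. Repeating this step therefore approximates $b$ arbitrarily well.

\smallskip\noindent\emph{The discriminant.}
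The ring $B[1/\pi]=A[1/\pi]\otimes_{R^\Gamma}R$ is \'etale and Galois over $A[1/\pi]$ with group $\Gamma$. So there are $a_i,b_i\in B[1/\pi]$ with
\[
 \sum_i\gamma(a_i)\gamma'(b_i)=\delta_{\gamma,\gamma'}\qquad(\gamma,\gamma'\in\Gamma).
\]
Replace each $b_i$ by a close approximation in $\bigoplus_\alpha A[1/\pi]x^\alpha$. We obtain a square matrix $P$ over $B[1/\pi]$ such that $P\cdot(\gamma'x^\alpha)_{\alpha,\gamma'}$ differs from the identity by entries of positive value. Hence $\nu(\Delta\det P-1)>0$.

Put $\theta=\det Q/z_0^r\in\bar A$. By Lemma~\ref{lem:disc}, the element $z_0^{re}\det P\in B[1/\pi]$ has value zero and residue $(\varepsilon\theta^e)^{-1}$. Its norm lies in $A[1/\pi]$, so \eqref{eq:norm} and \eqref{eq:lead} give $\theta^{-ep^r}\in\bar A$. Thus $\theta$ is a unit at $y$, as required. \qed

\end{document}
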